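\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Approximate Vertex Deletion:\\ The Optimal Ratio Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite family $\F$ of graphs, the $\F$-free deletion problem asks for a smallest vertex set that meets every induced copy of a member of $\F$. It has a trivial approximation algorithm whose ratio is the order $h$ of the largest member. For association set (cluster vertex deletion) this ratio can be improved, and one would like to know for which families this is so. We show that, unless $\mathrm{P}=\mathrm{NP}$, no algorithm can tell. There is an absolute constant $\alpha$ for which it is undecidable whether a given family admits ratio $\alpha$ or is NP-hard to approximate within $h-\eps$ for every $\eps>0$, even when one of the two is promised. In particular, the optimal ratio cannot be computed within a factor of $o(h)$. A single forbidden graph behaves differently: for $h\ge 6$ the optimal ratio is at least $h-2$, and for every star on at least three vertices it is strictly less than $h$.
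\end{abstract}

\section{Introduction}

A graph is \emph{$\F$-free} if none of its induced subgraphs is isomorphic to a member of the family $\F$. Many classical graph classes arise in this way from a finite family, among them cluster graphs, cographs, split graphs and line graphs. The \emph{$\F$-free deletion} problem asks for a minimum set of vertices whose removal leaves an $\F$-free graph. Forbidding an edge gives vertex cover. Forbidding the three-vertex path $P_3$ gives the \emph{association set} problem, also called cluster vertex deletion.

Lewis and Yannakakis~\cite{LY80} showed that all nontrivial problems of this form are NP-hard. Lund and Yannakakis~\cite{LY93} showed that they are APX-hard, and observed that they can be approximated within $h=h(\F)$, the largest order of a member of $\F$: keep finding a forbidden subgraph and deleting all of it. Let $\rho(\F)$ be the infimum of the ratios achievable in polynomial time. Where in the interval $[1,h]$ does it lie?

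The answer is known in special cases. You, Wang and Cao~\cite{YWC} were the first to beat the trivial ratio $3$ for association set, obtaining $2.5$. After improvements by Fiorini, Joret and Schaudt~\cite{FJS}, Aprile et al.~\cite{ADFH} reached $2$, which is optimal under the Unique Games Conjecture. On the negative side, Br\"ustle et al.~\cite{BEHKM}, building on Guruswami and Lee~\cite{GL}, proved under the same conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$ that the trivial ratio is optimal for a single forbidden graph if that graph or its complement is $2$-connected. They proposed to classify the cases in which the trivial ratio can be beaten.

For maximum constraint satisfaction problems, the corresponding question has an effective answer: under the Unique Games Conjecture, the optimal ratio can be computed to any precision~\cite{Rag,RS}. Our main result is that vertex deletion has no such answer, however crude. It does not use the Unique Games Conjecture.

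\begin{theorem}\label{thm:main}
There are a constant $\alpha$, a finite family $\F_0$, a computable sequence of $\F_0$-free graphs $H_n$, and an undecidable set $L$ of integers with the following properties. Let $n\ge\alpha$ and $\F_n=\F_0\cup\{H_n\}$. Then $h=h(\F_n)=|V(H_n)|>2n$, and
\begin{enumerate}
\item[(1)] if $n\notin L$, then weighted $\F_n$-free deletion has a polynomial-time approximation algorithm of ratio $\alpha$;
\item[(2)] if $n\in L$, then for every $\eps>0$ it is NP-hard to approximate unweighted $\F_n$-free deletion within $h-\eps$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Suppose $\mathrm{P}\ne\mathrm{NP}$. Given a finite family $\F$, it is undecidable whether $\rho(\F)<h(\F)$, and undecidable whether $\rho(\F)\le\alpha$. For no function $f(h)=o(h)$ can an algorithm compute a number between $\rho(\F)$ and $f(h(\F))\rho(\F)$.
\end{corollary}

Indeed, any such algorithm would decide whether $n\in L$ for all large $n$. The corollary holds with or without weights.

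Our approach is to let $\F_0$ force a tiling. Two walks through overlapping copies of $H_n$ span a grid, and the edges between a copy on one walk and a copy on the other spell out a tile. If $n\in L$, then the tiling can be completed inside a finite rectangle. In a hypergraph of large girth it is then completed before any walk closes up, so we can encode arbitrary hitting set instances of large girth. If $n\notin L$, then the tiling can never be completed, and this rules out certain pairs of closed walks. The copies of $H_n$ then overlap so sparsely that a simple rounding of the linear program succeeds.

Undecidability of approximability or tractability is known for problems defined by arbitrary first-order sentences~\cite{KT,BG}, where satisfiability is already undecidable. Forbidden subgraphs are much weaker, because they cannot require any vertex to exist. The idea of forcing a tiling on the pairs of vertices of two paths is due to Braunfeld~\cite{Bra}, who used it for the joint embedding property. Two further difficulties arise here. First, the computation has to be carried by the very vertices that make an instance hard, since an input may omit all others. Second, a hard instance starts computations everywhere, while a pair of copies has room for only one tile. We use walks that alternately ascend and descend in an order of the copies, so that the path between two copies reveals the only computation they can belong to.

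We complement Theorem~\ref{thm:main} with two results on a single forbidden graph. The first, a short extension of the arguments in~\cite{GL,BEHKM}, shows that here the optimal ratio is known up to an additive $2$.

\begin{theorem}\label{thm:single}
For every graph $H$ on $h\ge 6$ vertices and every $\eps>0$, it is NP-hard to approximate $H$-free deletion within $h-2-\eps$.
\end{theorem}

The second shows that the improvement found in~\cite{YWC} for $P_3=K_{1,2}$ persists for all stars. We know of no published ratio below $d+1$ for $K_{1,d}$ with $d\ge3$. A ratio below $d$ is impossible under the Unique Games Conjecture~\cite{Mis}.

\begin{theorem}\label{thm:stars}
For every $d\ge2$ there is $\eps_d>0$ such that weighted $K_{1,d}$-free deletion has a polynomial-time approximation algorithm of ratio $d+1-\eps_d$.
\end{theorem}

Finally, the family $\F_0$ and the constant $\alpha$ are very large, and we have not tried to reduce them. It remains open to determine exactly the single graphs for which the trivial ratio is optimal.

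\section{Preliminaries}

Graphs are finite and simple, and a \emph{copy} of a graph is always an induced one. We write $N[v]$ for the closed neighborhood of $v$, and $[p]$ for $\{1,\dots,p\}$. The family $\F$ is fixed and is not part of the input.

\begin{center}
\fbox{\parbox{0.9\linewidth}{Weighted $\F$-free deletion\\[1mm]
\textit{Input:} A graph $G$ with nonnegative vertex weights $w$.\\
\textit{Task:} Find a set $X\subseteq V(G)$ of minimum weight such that $G-X$ is $\F$-free.}}
\end{center}

Any set $X$ with $G-X$ being $\F$-free is a \emph{solution}. The \emph{linear relaxation} minimizes $\sum_v w(v)x_v$ over $x\ge0$, subject to $\sum_{v\in U}x_v\ge1$ for every copy $U$ of a member of $\F$. It has polynomial size, and its value is at most the optimum.

The \emph{incidence graph} of a hypergraph joins each hyperedge to its vertices. By the \emph{girth} of a hypergraph we mean the girth of its incidence graph. A \emph{vertex cover} is a vertex set meeting all hyperedges. The following hardness was first proved under the Unique Games Conjecture by Khot and Regev~\cite{KR}.

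\begin{theorem}[{\cite[Theorem 1.6 and the subsequent remark on weights]{KM}}]\label{thm:km}
For every $k\ge4$ and $\eps>0$, it is NP-hard to approximate the minimum vertex cover of an unweighted $k$-uniform hypergraph within $k-\eps$.
\end{theorem}

The next statement is obtained by taking Kun's twisted product of the input with an $(\eta^k/2)$-expander of large girth.

\begin{theorem}[{\cite[Theorems 3 and 9 of the arXiv version]{Kun}}]\label{thm:kun}
Fix $k$, $g$ and $\eta>0$. Given a $k$-uniform hypergraph on a set $U$, one can construct in polynomial time a $k$-uniform hypergraph of girth greater than $g$ on $U\times[M]$, for some $M$, with the following properties. Every new hyperedge projects onto an old one. If $\{u_1,\dots,u_k\}$ is an old hyperedge and $U_i\subseteq\{u_i\}\times[M]$ has size at least $\eta M$ for each $i$, then $U_1\cup\dots\cup U_k$ contains a new hyperedge.
\end{theorem}

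\begin{lemma}\label{lem:girth}
For every fixed $g$, Theorem~\ref{thm:km} holds for hypergraphs of girth greater than $g$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:kun}. An old cover $Y$ gives the new cover $Y\times[M]$. Conversely, given a new cover $X$, take all $u$ such that fewer than $\eta M$ vertices of $\{u\}\times[M]$ lie outside $X$. They form an old cover of size at most $|X|/((1-\eta)M)$. Thus only a factor $1-\eta$ is lost, and $\eta$ is arbitrary.
\end{proof}

A \emph{tile system} is a finite set $\Sigma$ of square tiles, each side of which is \emph{open} or \emph{closed}, together with two relations, ``fits to the right of'' and ``fits above.'' If $b$ fits to the right of $a$, then the right side of $a$ and the left side of $b$ are open, their top sides are both open or both closed, and so are their bottom sides. The symmetric condition holds if $b$ fits above $a$. A \emph{picture} is a map $\pi\colon[p]\times[r]\to\Sigma$ with $p,r\ge2$ such that
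\begin{itemize}
\item $\pi(i+1,j)$ fits to the right of $\pi(i,j)$, and $\pi(i,j+1)$ fits above $\pi(i,j)$, whenever these are defined; and
\item all sides on the boundary of the rectangle are closed.
\end{itemize}
Closed sides thus merely record where a tile meets the boundary.

\begin{proposition}\label{prop:tiles}
There are a tile system $\Sigma$ and a subset $\Sigma^*\subseteq\Sigma$ such that the set $L$ of all $n$ for which some picture has $\pi(1,n)\in\Sigma^*$ is undecidable.
\end{proposition}
\begin{proof}
Take a Turing machine with a one-way infinite tape for which acceptance of the inputs $1^{n-1}\#$ is undecidable. Use the standard encoding of computations by tiles~\cite{vEB}, with one configuration in each column. The tiles with a closed left side can only spell an initial configuration on such an input, padded with blanks. Those with a closed right side can only spell an accepting configuration. Let $\Sigma^*$ consist of the tiles that hold $\#$ and have a closed left side.
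\end{proof}

We fix these $\Sigma$, $\Sigma^*$ and $L$ for the rest of the paper.

\section{The forbidden subgraphs}\label{sec:rules}

A \emph{message} is either the symbol $\uparrow$ or a pair $(a,s)$ of a tile $a$ and a \emph{counter} $s\in\mathbb{Z}_3$. A \emph{kind} consists of a \emph{class} $c\in\{1,2\}$, a residue in $\mathbb{Z}_3$, and one of the words \emph{first}, \emph{inner}, \emph{last}.

Take a tree made of three paths with a common end, of lengths $1$, $2$ and a large constant. It has no nontrivial automorphism. Inside one independent set of this tree, fix the following disjoint parts:
\begin{itemize}
\item a pair $S$ of vertices, and a pair $T_\omega$ for every message $\omega$;
\item a single vertex $z$;
\item a pair $A_\kappa$ of \emph{anchors} for every kind $\kappa$.
\end{itemize}
Let $C$ be obtained from the tree by adding six vertices adjacent to one another and to the whole tree. These are the only universal vertices of $C$, so every automorphism of $C$ fixes the tree pointwise.

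For $n\ge3$, the graph $H_n$ consists of $C$ and two disjoint paths $v^c_1\cdots v^c_n$, $c\in\{1,2\}$. The \emph{path vertex} $v^c_i$ is given class $c$ and residue $i \bmod 3$. It is first if $i=1$, last if $i=n$, and inner otherwise. If its kind is $\kappa$, then its neighbors in $C$ are the two vertices of $A_\kappa$. No path vertex lies in a triangle, while every vertex of $C$ does. Hence $H_n$ contains exactly one copy of $C$.

Now let $G$ be any graph. A \emph{core} is the vertex set of a copy of $C$. In a core $e$, the parts $S(e)$, $T_\omega(e)$, $z(e)$ and $A_\kappa(e)$ are well defined. We use the following terms.
\begin{itemize}
\item A vertex outside $e$ that is adjacent to both vertices of $A_\kappa(e)$ is a \emph{terminal} of $e$ of kind $\kappa$. For two terminals $v,v'$ of $e$, we call $v'$ a \emph{successor} of $v$ if they are adjacent, have the same class, and have residues $s$ and $s+1$, respectively.
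\item An ordered pair $(e,f)$ of cores \emph{carries} the message $\omega$ if all four edges between $S(e)$ and $T_\omega(f)$ are present. The core $f$ \emph{points at} the neighbors of $z(f)$.
\item Two distinct cores \emph{touch} if they have a common terminal. A \emph{walk} is a sequence $e_0,u_1,e_1,u_2,e_2,\dots$ in which $u_i$ is a common terminal of the distinct cores $e_{i-1}$ and $e_i$, and $u_i\ne u_{i+1}$. We often list only its cores.
\item A step of a walk from $e$ to $f$ \emph{ascends} if $(e,f)$ carries $\uparrow$, and \emph{descends} if $(f,e)$ does. A \emph{zigzag} is a walk whose steps alternately ascend and descend.
\end{itemize}

We impose six rules on $G$.
\begin{enumerate}
\item[(R1)] Every pair of cores carries at most one message. If $e$ and $f$ touch, then exactly one of $(e,f)$ and $(f,e)$ carries $\uparrow$.
\item[(R2)] A core has at most one first terminal of each class, and each of its terminals has at most one successor.
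\item[(R3)] Let $e_2,e_1,f_0,f_1,f_2$ be a walk whose steps descend, ascend, ascend and descend, in this order. Then for $i,j\in\{1,2\}$ the pair $(e_i,f_j)$ carries a message $(a_{ij},i+j)$, and the left and bottom sides of $a_{11}$ are closed. Moreover, if the terminal between $e_1$ and $f_0$ on this walk has class $c$ in $e_1$, then $f_1$ points at every first terminal of $e_1$ of class $3-c$.
\item[(R4)] Let $e^-$ and $e$ touch, let $(e^-,f)$ carry $(a^-,s-1)$, and let $(e,f)$ carry $(a,s)$. Then $a$ fits to the right of $a^-$. If the right side of $a$ is open and $e^-,e,e^+$ is a zigzag, then $(e^+,f)$ carries a message with counter $s+1$.
\item[(R5)] Let $f^-$ and $f$ touch, let $(e,f^-)$ carry $(a^-,s-1)$, and let $(e,f)$ carry $(a,s)$. Then $a$ fits above $a^-$. If the top side of $a$ is open and $f^-,f,f^+$ is a zigzag, then $(e,f^+)$ carries a message with counter $s+1$.
\item[(R6)] Let $(e,f)$ carry $(a,s)$, where the left side of $a$ is closed, and let $f$ point at a terminal $v$ of $e$. If $v$ is last, then $a\in\Sigma^*$. If $v$ has a successor $v'$, then the top side of $a$ is open, and $f^+$ points at $v'$ whenever $f^+$ touches $f$ and $(e,f^+)$ carries a message with counter $s+1$.
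\end{enumerate}
Rule (R3) starts a picture, and (R4) and (R5) extend it. Rule (R6) reads the number $n$ off a path of $H_n$.

Every violation of a rule involves at most five cores and five further vertices, and it depends only on the subgraph they induce. Put $q=5|V(C)|+5$, and let $\F_0$ be the set of graphs on at most $q$ vertices that violate a rule. Then \emph{a graph is $\F_0$-free if and only if it obeys the rules}. The graph $H_n$ has a single core and obeys them.

We set $\alpha=2q$. For $n\ge\alpha$, the largest member of $\F_n=\F_0\cup\{H_n\}$ is $H_n$, and $h=|V(C)|+2n$. It remains to prove the two parts of Theorem~\ref{thm:main}.

\section{The approximation algorithm}

Throughout this section $n\notin L$. Let $G$ be a graph that obeys the rules. By (R2), a copy of $H_n$ in $G$ is determined by its core, so we identify the two. Let $\Gamma(G)$ be the bipartite graph that joins each copy of $H_n$ to its $2n$ path vertices. We show that $\Gamma(G)$ is sparse.

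\begin{lemma}\label{lem:closed}
There are no infinite zigzags $e_1,e_2,\dots$ and $f_0,f_1,\dots$ along edges of $\Gamma(G)$ such that $e_1$ recurs in the first, $f_1$ recurs in the second, and $e_2,e_1,f_0,f_1,f_2$ is a walk as in (R3).
\end{lemma}
\begin{proof}
Suppose they exist. For $i,j\ge1$, write $\pi(i,j)=a$ if $(e_i,f_j)$ carries $(a,i+j)$. This is unambiguous by (R1), and $\pi$ is defined on $[2]\times[2]$ by (R3). By (R4) and (R5), neighboring tiles fit wherever both are defined.

By (R4), the first row continues as long as its last tile has an open right side. All its tiles other than $\pi(1,1)$ have an open left side, whereas $\pi(1,1)$ has a closed one. Since $e_1$ recurs and $(e_1,f_1)$ carries only one message, the row cannot continue forever. Thus it reaches a tile $\pi(p,1)$, $p\ge2$, with a closed right side. In the same way, the first column reaches a tile $\pi(1,r)$, $r\ge2$, with a closed top side.

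If $2\le i<p$ and $\pi(i,2)$ is defined, then it fits above $\pi(i,1)$. Its right side is therefore open, and (R4) defines $\pi(i+1,2)$. So the second row is defined on $[p]$. Next, let $2\le j<r$, and suppose that rows $j-1$ and $j$ are defined on $[p]$. All tiles of row $j$ have an open top side, because $\pi(1,j)$ does. Hence (R5) defines row $j+1$ on $[p]$. The closed sides of $\pi(1,1)$, $\pi(p,1)$ and $\pi(1,r)$ propagate along the boundary, so $\pi$ is a picture on $[p]\times[r]$.

By (R3), $f_1$ points at the first vertex of one of the paths $v_1\cdots v_n$ of the copy $e_1$. Suppose that $f_j$ points at $v_j$, where $j\le r$ and $j<n$. By (R6), the top side of $\pi(1,j)$ is open, so $j<r$, and $f_{j+1}$ points at $v_{j+1}$. By induction, $n\le r$ and $f_n$ points at $v_n$. Now (R6) gives $\pi(1,n)\in\Sigma^*$, contradicting $n\notin L$.
\end{proof}

\begin{lemma}\label{lem:sparse}
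A subgraph of $\Gamma(G)$ on a set $E$ of copies and a set $W$ of vertices has at most $4|E|+3|W|$ edges.
\end{lemma}
\begin{proof}
Suppose it has more. At every $v\in W$, group the incident edges into disjoint pairs, leaving out at most one. For a pair $\{ev,fv\}$, choose the names so that $(e,f)$ carries $\uparrow$, and create an arc from $e$ to $f$ with label $v$. This gives more than $2|E|+|W|$ arcs. Distinct arcs at the same copy have distinct labels.

Split every copy into a tail node and a head node. The arcs then become the edges of a bipartite multigraph on $2|E|$ nodes. Going around a cycle of this multigraph again and again gives an infinite periodic zigzag. The edges on no cycle form a forest, so more than $|W|$ arcs lie on cycles. Two of these have the same label $v$. Their tails are distinct and touch. Call them $e_1$ and $f_0$, in such a way that $(e_1,f_0)$ carries $\uparrow$.

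Start at the tail node of $e_1$ and go around a cycle containing its arc of label $v$, leaving by the \emph{other} arc of that cycle. We obtain a periodic zigzag $e_1,e_2,\dots$ whose first step ascends and uses a terminal different from $v$. In the same way we obtain $f_0,f_1,\dots$. Joining $e_1$ to $f_0$ through $v$ gives a walk $e_2,e_1,f_0,f_1,f_2$ whose steps descend, ascend, ascend and descend. This contradicts Lemma~\ref{lem:closed}.
\end{proof}

Consequently, every nonempty subgraph of $\Gamma(G)$ has a node of degree at most $8$. Repeatedly remove such a node and direct its remaining edges away from it. This orients $\Gamma(G)$ with all out-degrees at most $8$. We say that a vertex \emph{owns} a copy if the edge between them is directed toward the copy. The algorithm, shown in Fig.~\ref{fig:alg}, rounds the relaxation along this orientation, in the manner used by Bansal and Umboh~\cite{BU} for domination in sparse graphs.

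\begin{figure}[ht]
\centering
\fbox{\parbox{0.9\linewidth}{\small
\textbf{Algorithm} \textsc{approx-deletion}$(G,w)$\\
\textsc{Input}: an arbitrary vertex-weighted graph $G$.\\
\textsc{Output}: a set $X$ such that $G-X$ is $\F_n$-free.\\[1mm]
1.\quad compute an optimal solution $x$ of the linear relaxation for $\F_n$;\\
2.\quad $D\leftarrow\{v: x_v\ge 1/(2q)\}$;\\
3.\quad orient $\Gamma(G-D)$ with all out-degrees at most $8$;\\
4.\quad for each copy of $H_n$ in $G-D$, select an owner of least weight;\\
5.\quad \textbf{return} $D$ together with the selected vertices.}}
\caption{The algorithm for the case $n\notin L$.}\label{fig:alg}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The $x$-values of any $q$ or fewer vertices outside $D$ sum to less than $1/2$. Hence $G-D$ is $\F_0$-free, and step~3 is possible. In a copy of $H_n$ in $G-D$, at most $|V(C)|+8\le q$ vertices are not owners. So the $x$-values of its owners sum to more than $1/2$. In particular it has an owner, and the output is a solution.

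The vertex selected for a copy has weight at most $2\sum w(v)x_v$, the sum being taken over the owners of that copy. A vertex owns at most $8$ copies, so the output has weight at most
\[
2q\sum_{v\in D}w(v)x_v+16\sum_{v\notin D}w(v)x_v\le\alpha\sum_v w(v)x_v.
\]
All steps take polynomial time.
\end{proof}

\section{The hardness of approximation}

Now let $n\in L$, and fix a picture $\pi$ on $[p]\times[r]$ with $\pi(1,n)\in\Sigma^*$. Put $\ell=2(p+r)+2$, which is a constant. Let $\mathcal H$ be an $h$-uniform hypergraph of girth greater than $4\ell$, and let $B$ be its incidence graph. We construct a graph $G$ on $V(\mathcal H)$ whose solutions are exactly the vertex covers of $\mathcal H$.

Identify each hyperedge with $V(H_n)$ by an arbitrary bijection, and place the edges of $H_n$ on it. We call these edges \emph{planted}. A vertex may play different roles in different hyperedges. Fix a linear order of the hyperedges. Define walks in $\mathcal H$ as in Section~\ref{sec:rules}, with hyperedges in place of cores and their path vertices in place of terminals. A step ascends if it moves to a later hyperedge, and descends otherwise.

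For $i\in[p]$ and $j\in[r]$, an \emph{$(i,j)$-link} is a walk of $i+j$ steps in which steps $i$ and $i+1$ both ascend, and every other two consecutive steps alternate. We assign messages to ordered pairs of hyperedges as follows.
\begin{itemize}
\item If a single ascending step leads from $e$ to $f$, assign $\uparrow$ to $(e,f)$.
\item If an $(i,j)$-link leads from $e$ to $f$, assign $(\pi(i,j),i+j)$ to $(e,f)$.
\end{itemize}
Each of these walks is a nonbacktracking walk in $B$ of length less than $\ell$. By the girth, it is the unique shortest path between its ends. A link determines $(i,j)$, since it fails to alternate in only one place. Hence a pair is assigned at most one message.

The remaining edges of $G$, called \emph{added} edges, are of two sorts.
\begin{itemize}
\item If $(e,f)$ is assigned $\omega$, add the four edges between $S(e)$ and $T_\omega(f)$.
\item If a $(1,j)$-link with $j\le n$ leads from $e$ to $f$, and the terminal of its first step has class $c$ in $e$, add the \emph{pointer edge} between $z(f)$ and the vertex $v_j^{3-c}$ of $e$.
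\end{itemize}
This takes polynomial time. Within a hyperedge, call the path vertices and the vertices of $S$ \emph{senders}. Call $z$ and the vertices of the sets $T_\omega$ \emph{receivers}. Every added edge joins a sender of $e$ to a receiver of $f$.

Each edge of $G$ has a \emph{route}, which is a path in $B$ between its ends. For a planted edge it is the path of length $2$ through its hyperedge. For an added edge it is the walk from $e$ to $f$, extended by the two ends of the edge. This is a path, because neither end is a terminal used by the walk, and its length lies between $4$ and $\ell$. The girth implies the following fact.
\begin{equation}\label{eq:route}
\parbox{0.85\linewidth}{\emph{The route of an edge is the only path in $B$ of length at most $\ell+4$ between its ends.}}\tag{$*$}
\end{equation}
In particular, every hyperedge induces exactly $H_n$ in $G$.

\begin{lemma}\label{lem:outside}
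Let $e$ be a hyperedge and $t\notin e$. With at most one exception, the neighbors of $t$ in $e$ form an independent set that contains no anchor of $e$.
\end{lemma}
\begin{proof}
Assume that $t$ has a neighbor in $e$. A shortest path from $t$ to $e$ in $B$ then has length between $3$ and $\ell+1$. Let $f$ be its first hyperedge, and let $y$ be the vertex preceding $e$. Let $u\ne y$ be a neighbor of $t$ in $e$. By~\eqref{eq:route}, extending the path to $u$ gives the route of $tu$, which is thus an added edge.

If $t$ is a sender of $f$, then all such $u$ are receivers of $e$. If $t$ is a receiver of $f$, then each such $u$ lies in $S(e)$ or is the end of the unique pointer edge of $(e,f)$. In both cases they form an independent set without anchors.
\end{proof}

\begin{lemma}\label{lem:triangle}
No three added edges form a triangle.
\end{lemma}
\begin{proof}
Otherwise their routes together have at most $3\ell$ edges, and so form a tree. Suppose first that all three vertices of the triangle are leaves of this tree. Each then lies in a single hyperedge of the tree, where it is a sender or a receiver. Two of them are alike, so no added edge joins them.

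Hence one vertex $v$ of the triangle is an inner vertex of the route between the other two, $u$ and $u'$. It is then a path vertex, and thus a sender, in both adjacent hyperedges of that route. Because of the edges $vu$ and $vu'$, both $u$ and $u'$ are receivers in the end hyperedges of the route. This is impossible for the edge $uu'$.
\end{proof}

\begin{lemma}\label{lem:cores}
The cores of $G$ are exactly the planted ones. The terminals of the core in a hyperedge $e$ are the path vertices of $e$, with their given kinds. The copies of $H_n$ in $G$ are exactly the hyperedges.
\end{lemma}
\begin{proof}
Take a core and consider its six universal vertices. By Ramsey's theorem and Lemma~\ref{lem:triangle}, three of them span a triangle of planted edges. By the girth, this triangle lies in one hyperedge $e$. Every other vertex of the core is adjacent to the whole triangle, so it belongs to $e$ by Lemma~\ref{lem:outside}. The core is therefore the unique copy of $C$ in $e$.

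By Lemma~\ref{lem:outside} again, a vertex outside $e$ is adjacent to at most one anchor of $e$, and so is not a terminal of this core. Finally, a copy of $H_n$ consists of a core and $2n$ of its terminals.
\end{proof}

From now on we identify cores with hyperedges.

\begin{lemma}\label{lem:messages}
A pair $(e,f)$ carries $\omega$ if and only if it was assigned $\omega$.
\end{lemma}
\begin{proof}
An assigned message is carried by construction. Conversely, suppose that $(e,f)$ carries $\omega$. Then $e\ne f$, and a shortest path from $e$ to $f$ in $B$ has length at most $\ell+2$. It contains only one vertex of $e$ and only one of $f$. So we can choose $u\in S(e)$ and $t\in T_\omega(f)$ off this path. By~\eqref{eq:route}, the path extended by $u$ and $t$ is the route of the edge $ut$. Hence this edge was added for the pair $(e,f)$, whose message must be $\omega$.
\end{proof}

In particular, walks, ascents and descents mean the same in $G$ as in $\mathcal H$.

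\begin{lemma}\label{lem:obeys}
The graph $G$ obeys the rules.
\end{lemma}
\begin{proof}
Rules (R1) and (R2) follow from Lemmas~\ref{lem:cores} and~\ref{lem:messages}. In (R3), the part of the walk from $e_i$ to $f_j$ is an $(i,j)$-link. The required pointer edge was added for the $(1,1)$-link.

For (R4), let the links from $e^-$ and from $e$ to $f$ have $m^-$ and $m$ steps. They are shortest paths and $e^-$ touches $e$, so $|m-m^-|\le1$. The counters give $m\equiv m^-+1\pmod 3$, hence $m=m^-+1$. By uniqueness of shortest paths, the link from $e$ is the link from $e^-$ preceded by one step. If the link from $e$ is an $(i,j)$-link, then the one from $e^-$ is therefore an $(i-1,j)$-link, and $a=\pi(i,j)$ fits to the right of $a^-=\pi(i-1,j)$. If the right side of $a$ is open, then $i<p$. A zigzag $e^-,e,e^+$ then extends the link to an $(i+1,j)$-link from $e^+$ to $f$. Rule (R5) is symmetric.

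In (R6), the left side of $a$ is closed, so a $(1,j)$-link $e,u_1,e',\dots,f$ leads from $e$ to $f$. We claim that $v\ne u_1$. Otherwise, by~\eqref{eq:route}, the edge $vz(f)$ has the route $v,e',\dots,f,z(f)$, of length at least $4$. It is thus a pointer edge of $(e',f)$. But the walk from $e'$ to $f$ is a zigzag, not a link, a contradiction.

Hence, by~\eqref{eq:route}, $vz(f)$ is the pointer edge of $(e,f)$. That is, $j\le n$ and $v=v_j^{3-c}$, where $c$ is the class of $u_1$ in $e$. If $v$ is last, then $a=\pi(1,n)\in\Sigma^*$. If $v$ has a successor, then $j<n\le r$, so the top side of $a$ is open. For $f^+$ as in the rule, the counter argument above shows that the link from $e$ to $f^+$ is a $(1,j+1)$-link with the same first step. So $f^+$ points at $v_{j+1}^{3-c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:obeys}, $G$ is $\F_0$-free. By Lemma~\ref{lem:cores}, its copies of $H_n$ are the hyperedges of $\mathcal H$. So its solutions are exactly the vertex covers of $\mathcal H$, and Lemma~\ref{lem:girth} applies with $k=h$.
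\end{proof}

\section{A single forbidden subgraph}

We start with the lower bound. Complementing the input turns $H$-free deletion into $\overline H$-free deletion, so we may replace $H$ by its complement.

\begin{lemma}\label{lem:block}
Let $H$ have $h\ge6$ vertices. Then $H$ or $\overline H$ has a $2$-connected induced subgraph $J$ on at least $h-2$ vertices such that each vertex outside $J$ is isolated or is a leaf attached to $J$.
\end{lemma}
\begin{proof}
We may assume that neither $H$ nor $\overline H$ is $2$-connected. Then there are vertices $u,v$ such that $H-v$ and $\overline H-u$ are disconnected. A graph and its complement cannot both be disconnected, so $u\ne v$. By symmetry we may assume that $H-u-v$ is connected. Then $u$ is isolated in $H-v$. If $H-u$ is $2$-connected, take $J=H-u$.

Otherwise $H-u-c$ is disconnected for some $c\ne v$. Since $H-u$ is the complete join of two nonempty graphs, one of these is the single vertex $c$. In $\overline H$, therefore, $c$ is a leaf attached to $u$, the vertex $u$ is adjacent to all other vertices except possibly $v$, and $\overline H-u-c$ is connected. If $v$ has at least two neighbors in $\overline H$, take $J=\overline H-c$. If not, $v$ is a leaf as well, and we take $J=\overline H-c-v$.
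\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Assume that $H$ contains $J$ as in Lemma~\ref{lem:block}, and let $k=|V(J)|\ge h-2\ge4$. Take a $k$-uniform hypergraph of girth greater than $2k$ on $m$ vertices, and plant $J$ on each hyperedge. Attach $m+2$ leaves to every vertex, and add $m+2$ isolated vertices.

Every cycle of length at most $k$ lies within one hyperedge. Hence the only $2$-connected induced subgraphs on $k$ vertices are the hyperedges, and every vertex cover is a solution. Conversely, a solution of size at most $m$ spares two leaves at each vertex and two isolated vertices, so it must meet every hyperedge. A larger solution can be replaced by the $m$ original vertices. Now apply Lemma~\ref{lem:girth}.
\end{proof}

We turn to Theorem~\ref{thm:stars}. Fix $d\ge2$ and $h=d+1$. A \emph{star} is the vertex set of a copy of $K_{1,d}$. A \emph{knot} consists of three stars $S_1,S_2,S_3$ with $S_2\subseteq S_1\cup S_3$, and a vertex $u\in(S_1\cap S_3)\setminus S_2$. As in~\cite{BEHKM}, we first remove small configurations and then round the relaxation with the help of a large star-free set, an idea going back to~\cite{AHK}. The work lies in finding that set.

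\begin{lemma}\label{lem:starfree}
There is a constant $\beta=\beta(d)>0$ with the following property. In a positively weighted graph $G$ with no copy of $K_{1,d+1}$ and no knot, one can find in polynomial time a set of weight at least $\beta w(V(G))$ that contains no star.
\end{lemma}
\begin{proof}
Put $\theta=4^{-d}/(2d+4)$ and $\theta'=\theta/(d+1)$. Call a vertex $u$ \emph{$\gamma$-heavy} on a set $K$ if $w(N[u]\cap K)\ge\gamma w(K)$.

\emph{Choosing pieces.} While vertices remain, choose a vertex $t$ maximizing $w(N[t])$ in the remaining graph, and start with $K=N[t]$. As long as some $v\in K$ has $w(K\setminus N[v])>\theta w(K)$, replace $K$ by $K\setminus N[v]$. The vertices $v$ used here, together with any vertex of the final set, are pairwise nonadjacent neighbors of $t$. So there are at most $d-1$ replacements. If now some vertex of $K$ has weight at least $\theta w(K)$, replace $K$ by this single vertex. The result is a \emph{piece}, and $w(K)\ge\theta^d w(N[t])$.

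Remove the set $R$ of all remaining vertices that are $\theta'$-heavy on $K$, which includes $K$, and repeat. With neighborhoods taken in the graph before this removal,
\[
\theta' w(K)w(R)\le\sum_{v\in K}w(v)w(N[v])\le w(K)w(N[t]).
\]
Hence the pieces have total weight at least $\theta'\theta^d w(V(G))$.

A vertex $u$ is $\theta$-heavy on at most $d$ pieces not containing it. Indeed, suppose there are $d+1$ such pieces, and go through them from the latest to the earliest. In each, pick a neighbor of $u$ that is nonadjacent to all previous picks. This is possible, because vertices of later pieces are not $\theta'$-heavy on it and $d\theta'<\theta$. We obtain a $K_{1,d+1}$, a contradiction.

\emph{Cleaning a piece.} Let $K$ be a piece and $K'\subseteq K$. A star is \emph{local} to $K'$ if its center lies in $K'$ and each leaf either lies in $K'$, or lies outside $K$ and is not $\theta$-heavy on $K$. Its \emph{rank} is its number of leaves in $K$. We find a set $K'$ of weight at least $4^{-d}w(K)$ that has no local star. If $|K|=1$, then $K'=K$ will do.

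Otherwise all vertices of $K$ have weight less than $\theta w(K)$. Start with $K'=K$. Take a local star of maximum rank $j$, with center $v$, and let $O$ consist of $v$ and the leaves outside $K$. Let $Z$ be the set of vertices of $K$ that are equal to $v$, nonadjacent to $v$, or adjacent to a vertex of $O\setminus\{v\}$. Then
\[
w(Z)\le(d+2)\theta w(K)=4^{-d}w(K)/2.
\]
We have $j\ge1$, since otherwise a vertex of $K\setminus Z$ would extend the star to a $K_{1,d+1}$.

Consider the stars of rank $j$ that are local to $K'\setminus Z$. We claim that no center of one is a leaf of another. Suppose that $u$ is the center of $S_3$ and a leaf of $S'$. Let $I_3$ and $I'$ be the sets of their leaves in $K$. By the definition of $Z$, both $S_1=O\cup I'$ and $S_2=O\cup I_3$ are stars with center $v$. Then $S_1,S_2,S_3$ and $u$ form a knot, a contradiction.

Split $K'\setminus Z$ into the centers of these stars and the rest. By the claim, neither part has a local star of rank $j$. Replace $K'$ by the heavier part. This keeps at least a quarter of its weight and lowers the maximum rank. After at most $d$ rounds no local star remains.

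\emph{Combining the pieces.} Select each piece independently with probability $1/(d+1)$. Keep a vertex of a cleaned set $K'$ if its piece is selected and it is not $\theta$-heavy on any other selected piece. Each such vertex is kept with probability at least $1/(3d+3)$. A star among the kept vertices would be local to the set $K'$ containing its center, so there is none. The method of conditional expectations makes the selection deterministic. We may take $\beta=\theta'\theta^d4^{-d}/(3d+3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
On a $K_{1,d+1}$, give weight $2$ to the center and $1$ to each leaf. The total weight is $d+3$, and every solution has weight at least $2$.

On a knot, use the weight function $\mathbf 1_{S_1}+\mathbf 1_{S_2}+\mathbf 1_{S_3}-\mathbf 1_{\{u\}}$, of total weight $3h-1$. A solution containing $u$ also contains a vertex of $S_2$, and so meets $S_1$ or $S_3$ twice. Thus every solution, whether or not it contains $u$, has weight at least $3$.

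In both cases the total weight is at most $h-1/3$ times the optimum. While one of these configurations occurs on vertices of positive weight, subtract the largest multiple of its weight function that keeps all weights nonnegative. Then delete all vertices of weight zero. By the local ratio argument (see~\cite{FJS}), it suffices to achieve a constant ratio below $h$ on the remaining weighted graph.

Let $x$ be an optimal solution of its linear relaxation, and put $\eta=\beta/(2h^2)$. Define
\[
D=\{v:x_v\ge 1/h+\eta\},\qquad W=\{v:1/h-h\eta\le x_v<1/h+\eta\}.
\]
Every star that avoids $D$ lies in $W$. Apply Lemma~\ref{lem:starfree} to the subgraph induced by $W$, obtaining a set $U$. Then $D\cup(W\setminus U)$ is a solution, of weight at most
\[
\frac{h}{1+h\eta}\sum_{v\in D}w(v)x_v+\frac{(1-\beta)h}{1-\beta/2}\sum_{v\in W}w(v)x_v.
\]
Both coefficients are less than $h$ and depend only on $d$.
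\end{proof}

\end{document}
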